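\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\logg}{\log\log}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\cech}{\v{C}ech }

\title{Homological Connectivity in Random \cech Complexes\\ for Arbitrary Norms and Densities}
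\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bobrowski proved that for $1\le k\le d-2$ the $k$-th homology of a random \cech complex on the $d$-torus stabilizes when a ball contains $\log n+(k-1)\logg n$ points on average. His theorem assumes Euclidean balls and a homogeneous Poisson process. We remove both assumptions. For every norm and every measurable density bounded away from zero and infinity, homology is stable once $n(\log n)^{k-1}$ times the expected uncovered volume tends to zero. We characterize the norms for which this condition is sharp, and they include all strictly convex norms. For the remaining norms the transition comes earlier, and we locate it for all polyhedral norms. Next, we prove a Gumbel limit law for every norm and every H\"older density. For smooth strictly convex norms we compute the limit explicitly, assuming only that the density is continuous. The results hold over the integers as well as over fields.
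\end{abstract}

\tableofcontents

\section{Introduction}

Erd\H{o}s and R\'enyi \cite{ER} showed that a random graph on $n$ vertices with mean degree $\log n+\lambda$ is connected with probability tending to $e^{-e^{-\lambda}}$. This statement locates a phase transition, shows that its window is bounded, and gives the limit law inside the window. Penrose \cite{Pen} proved a counterpart for random geometric graphs. Linial and Meshulam \cite{LM} raised the question to higher dimensions, replacing connectivity by the vanishing of a homology group.

This paper concerns the geometric version of their question. Let $\cP_n$ be a Poisson process on the torus $\T^d$ with $n$ points on average, and let $U_r$ be the union of the balls of radius $r$ around its points. For small $r$, this union is homotopy equivalent to the random \cech complex. Following Bobrowski \cite{Bob}, \emph{homological connectivity} in degree $k$ is the event
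\begin{equation}\label{eq:H}
\cH_{k,r}:=\{H_k(U_s)\to H_k(\T^d)\text{ is an isomorphism for all }s\ge r\}.
\end{equation}
Write $\Lambda$ for $n$ times the volume of a ball of radius $r$. Sharpening earlier work \cite{Kah,BW}, Bobrowski proved that for $1\le k\le d-2$ and $w(n)\to\infty$,
\begin{equation}\label{eq:bob}
\lim_{n\to\infty}\prob{\cH_{k,r}}=\begin{cases}1&\Lambda=\log n+(k-1)\logg n+w(n),\\ 0&\Lambda=\log n+(k-1)\logg n-w(n),\end{cases}
\end{equation}
and he found the limit law in between. In his theorem the balls are Euclidean, the process is homogeneous, and the coefficients form a field. The proof uses detailed estimates for simplexes inscribed in a sphere. The non-homogeneous case is the first open problem listed in \cite{Bob}.

We study \eqref{eq:H} for an arbitrary norm and an arbitrary density bounded away from zero and infinity. In the related problem of coverage, Janson \cite{Jan} showed that the threshold for uniform points is $\log n+(d-1)\logg n$ whatever the norm. It is therefore natural to expect \eqref{eq:bob} to hold for every norm. We prove that its first half does, and we give a necessary and sufficient condition for its second half. The condition holds for all strictly convex norms, but it can fail. In degree one, the coefficient of $\logg n$ is $0$ for $\ell^p$ with $1<p<\infty$, it is $-(d-1)$ for $\ell^1$, and it is $-2(\sqrt d-1)^2$ for the trace norm on square matrices. A Gumbel law holds in all cases. The density also affects the second term: a nondegenerate minimum lowers its coefficient by $d/2$.

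The main observation is a bound on the age of a cycle. Near the threshold, the uncovered set consists of isolated holes of diameter about $r/\Lambda$. If we decrease the radius by a few times this diameter, the union of balls retreats from a whole ball around the hole. Any local $k$-cycle present at that earlier time lies in an annulus which is covered by time $r$, and it bounds there. So every obstruction was created recently, by a $k$-face centered near the hole. Such faces can be counted using only the invariance of Lebesgue measure under translations and dilations. This also gives a short new proof of \eqref{eq:bob}.

\paragraph{Other related work.}
For Euclidean balls and uniform points, the last critical faces were studied further in \cite{BSY,WOY}. Threshold estimates for uniform points on Riemannian manifolds appear in \cite{BO}, and for manifolds with boundary in \cite{KTV}. For densities bounded below, a sufficient condition of the form $\Lambda\ge C\log n$ is given in \cite{BM}. Several of our tools are borrowed. The use of a covered annulus comes from \cite{BW,Bob}. Describing the uncovered set by small, nearly independent holes is classical in coverage theory \cite{Hall,Jan}. Grouping \cech faces by their smallest enclosing ball follows Bauer and Edelsbrunner \cite{BE}, and the lexicographic rule we use to break ties is standard for LP-type problems \cite{MSW}.

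\paragraph{Organization.}
Section \ref{sec:prelim} contains the definitions and Section \ref{sec:results} the results. The topological and geometric ingredients are developed in Sections \ref{sec:top} and \ref{sec:holes}. We prove the phase transitions in Sections \ref{sec:pt} and \ref{sec:early}, and the limit laws in Section \ref{sec:window}. Section \ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{The \cech complex}

Fix $d\ge3$ and a norm $\|\cdot\|$ on $\R^d$ with unit ball $K$, and give $\T^d=\R^d/\Z^d$ the quotient metric. We write $B_r(x)$ for a closed ball, and $B_r(P):=\bigcup_{v\in P}B_r(v)$. Small balls in $\T^d$ are identified with balls in $\R^d$. The \cech complex is the nerve of the balls $B_r(v)$, $v\in P$. Homology has coefficients in $\Z$ or in a fixed field, with the convention $\tilde H_{-1}(\emptyset)\ne0$.

\begin{lem}[Nerve Lemma, see {\cite[Theorem 3.9]{BKRR}}]\label{lem:nerve}
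The union of a finite family of closed convex sets in $\R^d$ is homotopy equivalent to its nerve. The equivalence is natural with respect to enlarging the sets, so it identifies relative homology groups as well.
\end{lem}

\subsection{Centers and irreducible sets}

Let $A\subset\R^d$ be closed, convex and nonempty. For a finite set $\sigma\ne\emptyset$ define its \emph{radius}
\[
\rho_A(\sigma):=\min_{y\in A}\max_{v\in\sigma}\|y-v\|,
\]
and set $\rho_A(\emptyset):=0$. The minimizers form a compact convex set $Z_A(\sigma)$. Its lexicographically least point $z_A(\sigma)$ is the \emph{center} of $\sigma$. We call $\sigma$ \emph{$A$-irreducible} if every proper subset has a smaller radius. When $A=\R^d$ we omit it from the notation.

\begin{defn}
The norm is \emph{$k$-regular} if, for some $1\le p\le k$, the irreducible $(p+1)$-tuples $\sigma$ with $\dim Z(\sigma)=k-p$ form a set of positive measure in $(\R^d)^{p+1}$.
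\end{defn}

\subsection{The Poisson process}

Throughout, $f$ is a fixed measurable probability density on $\T^d$ with $0<\inf f\le\sup f<\infty$. We write $\mu$ for the corresponding measure and $f_0:=\inf f$. Let $\cP_n$ be a Poisson process with intensity $n\mu$, let $U_r:=B_r(\cP_n)$, and let $g(y)$ be the distance from $y$ to $\cP_n$. For $a\in\R$ define
\[
\Lambda:=n|K|r^d,\qquad V(r):=\int_{\T^d}e^{-n\mu(B_r(x))}dx,\qquad \Psi_a:=n(\log n)^aV(r).
\]
Thus $V(r)$ is the expected uncovered volume. If $f\equiv1$, then $\Psi_a=e^{-\lambda}$ exactly when $\Lambda=\log n+a\logg n+\lambda$.

\subsection{Notation}

We write $|A|$ for Lebesgue measure. The \emph{cone measure} of $S\subset\partial K$ is $|[0,1]S|$. Limits are taken as $n\to\infty$ with $r=r(n)$. The positive constants $c,C$ may depend on $d,K,f$ and may change between occurrences. We write $a\asymp b$ for $cb\le a\le Cb$, and $a\approx b$ for $a/b\to1$.

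\section{Outline of the results}\label{sec:results}

We say that \emph{degree $k$ has exponent $a$} if
\[
\lim_{n\to\infty}\prob{\cH_{k,r}}=\begin{cases}1&\Psi_a\to0,\\0&\Psi_a\to\infty.\end{cases}
\]
For $f\equiv1$ this is a sharp phase transition at $\Lambda=\log n+a\logg n$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $1\le k\le d-2$.
\begin{enumerate}
\item[(a)] For every norm, $\prob{\cH_{k,r}}\to1$ when $\Psi_{k-1}\to0$.
\item[(b)] If the norm is $k$-regular, then $\prob{\cH_{k,r}}\to0$ when $\Psi_{k-1}\to\infty$.
\item[(c)] If the norm is not $k$-regular, then $\prob{\cH_{k,r}}\to1$ whenever $\Psi_{k-1}$ is bounded.
\end{enumerate}
Hence degree $k$ has exponent $k-1$ if and only if the norm is $k$-regular. Every strictly convex norm is $k$-regular.
\end{thm}

The two top degrees are governed by coverage. For $f\equiv1$, the case of degree $d$ below is contained in \cite{Jan}.

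\begin{prop}\label{prop:top}
For every norm, degrees $d-1$ and $d$ have exponent $d-1$.
\end{prop}

We next ask how much earlier the transition can come in case (c). For $u\in\partial K$, let $\delta_K(u)$ be the length of the longest segment in $K$ with midpoint $u$. Let $\varphi(t)$ be the cone measure of $\{u:\delta_K(u)\le t\}$.

\begin{thm}\label{thm:one}
If $\varphi(t)\asymp t^\gamma$ as $t\to0$, then degree one has exponent $-\gamma$. For every polytope $\gamma=d-1$. For the trace norm on real $m\times m$ matrices, where $d=m^2$, we have $\gamma=2(m-1)^2$. For every norm, $\prob{\cH_{1,r}}\to0$ when $\Psi_{-2(d-1)}\to\infty$.
\end{thm}

Thus an exponent in degree one always lies in $[-2(d-1),0]$. The upper end is attained, and the lower end is sharp to first order in $d$.

For a polytope $K$ we can treat all degrees. Give a proper nonempty face $G$ the \emph{weight} $d-1-\dim G$, and let $T_G$ be the tangent cone of $K$ at $G$, with apex at the origin. Let $e_k$ be the least total weight of a finite list of faces $G_1,\dots,G_m$, with repetitions allowed, such that some union of translates $X=\bigcup_i(b_i+T_{G_i})$ has bounded complement and $H_k(X)\ne0$.

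\begin{thm}\label{thm:poly}
Let $K$ be a polytope and $1\le k\le d-2$. Then degree $k$ has exponent $d-1-e_k$, and $d-k\le e_k\le2(d-k)$.
\end{thm}

Although the position of the critical window depends on the norm, the limit law inside it does not.

\begin{thm}\label{thm:gumbel}
Let $1\le k\le d-2$ and let $f$ be H\"older continuous. For every norm there is a sequence $a_n\approx\log n$ such that, for all $\lambda\in\R$, if $f_0\Lambda=a_n+\lambda$ then
\[
\lim_{n\to\infty}\prob{\cH_{k,r}}=e^{-e^{-\lambda}}.
\]
If $f\equiv1$, then $a_n=\log n+O(\logg n)$.
\end{thm}

For smooth strictly convex norms the centering is explicit. Define
\[
D_k:=\frac{k}{(k+1)!\,|K|^k}\,\big|\{(v_1,\dots,v_k):\{0,v_1,\dots,v_k\}\text{ is irreducible with radius at most }1\}\big|.
\]

\begin{thm}\label{thm:explicit}
Let $1\le k\le d-2$. Suppose that the norm is strictly convex and $C^1$ away from the origin, and that $f$ is continuous. If $\Psi_{k-1}\to\psi\in(0,\infty)$, then
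\[
\lim_{n\to\infty}\prob{\cH_{k,r}}=e^{-D_kf_0\psi}.
\]
\end{thm}

The Euclidean norm with $f\equiv1$ gives the limit law of \cite{Bob}. A generic smooth density gives a different threshold.

\begin{cor}\label{cor:morse}
Suppose in addition that $f$ is $C^2$ and attains its minimum only at $x_1,\dots,x_m$, with positive definite Hessians. If $f_0\Lambda=\log n+(k-1-d/2)\logg n+\lambda$, then
\[
\lim_{n\to\infty}\prob{\cH_{k,r}}=\exp\Big(-e^{-\lambda}D_kf_0(2\pi f_0)^{d/2}\sum_{i=1}^m\big(\det\nabla^2f(x_i)\big)^{-1/2}\Big).
\]
\end{cor}

\section{Topological ingredient: critical faces for a general norm}\label{sec:top}

In this section $P\subset\R^d$ is finite, and $A\subset\R^d$ is closed, convex and nonempty. By Lemma \ref{lem:nerve}, the sets $A\cap B_t(P)$ have the homology of the complexes $\{\sigma\subset P:\rho_A(\sigma)\le t\}$. We begin with three consequences of convexity.

\begin{lem}\label{lem:basic}
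\begin{enumerate}
\item[(i)] If $\sigma$ is $A$-irreducible, then $\|y-v\|=\rho_A(\sigma)$ for all $y\in Z_A(\sigma)$ and $v\in\sigma$.
\item[(ii)] For fixed $A$ and almost every $P$, distinct $A$-irreducible subsets of $P$ have distinct radii.
\item[(iii)] Let $B$ be a ball whose interior meets $Z_{A\cap B}(\sigma)$. Then $\rho_{A\cap B}(\sigma)=\rho_A(\sigma)$, and $\sigma$ is $(A\cap B)$-irreducible if and only if it is $A$-irreducible. If $z_{A\cap B}(\sigma)$ is interior to $B$, then it equals $z_A(\sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) This is clear for a singleton. Otherwise, suppose $\|y-v\|<\rho_A(\sigma)$. Moving $y$ slightly towards $z_A(\sigma\setminus\{v\})$ makes all its distances to $\sigma$ smaller than $\rho_A(\sigma)$, which is impossible.

(ii) Given $\sigma\ne\sigma'$, we may assume that there is $v\in\sigma\setminus\sigma'$. Fix all the other points. Then $\rho_A(\sigma)$ is a convex function of $v$ with minimum $\rho_A(\sigma\setminus\{v\})$. If $\sigma$ is $A$-irreducible, its radius exceeds this minimum. The level sets of a convex function above its minimum are null.

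(iii) Let $y\in Z_{A\cap B}(\sigma)$ be interior to $B$, and let $\tau\subset\sigma$. If some $y'\in A$ has all its distances to $\tau$ smaller than $\rho_{A\cap B}(\sigma)$, then so do the points of the segment $(y,y']$, and some of these lie in $B$. This gives the first two claims. The same argument with the lexicographic order gives the third.
\end{proof}

The next lemma finds a face responsible for a change in homology. It needs no assumption of general position.

\begin{lem}\label{lem:morse}
Let $0<s<t$, and suppose that $H_j(A\cap B_t(P),A\cap B_s(P))\ne0$. Then there is a set $\omega\subset P$ of $j+1$ points such that $\rho_A(\omega)\in(s,t]$ and the distance from $z_A(\omega)$ to $P$ equals $\rho_A(\omega)$.
\end{lem}

\begin{proof}
Call $(\rho_A(\sigma),z_A(\sigma))$ the value of $\sigma$. It is the lexicographic minimum of the convex set
\[
\hat\sigma:=\{(u,y)\in\R\times A:\|y-v\|\le u\text{ for all }v\in\sigma\}.
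\]
Values increase with $\sigma$, so we can add the faces with radii in $(s,t]$ one value at a time. Some step has nonzero relative homology in degree $j$. Let $(u,z)$ be its value, and let $\omega$ be a $j$-face added at this step.

Suppose that $\|z-v\|<u$ for some $v\in P$. We claim that a face $\sigma\not\ni v$ has value $(u,z)$ if and only if $\sigma\cup\{v\}$ does. Indeed, the two corresponding convex sets coincide near $(u,z)$, and a local lexicographic minimum of a convex set is global. Also, $\{v\}$ itself does not have this value. Taking the cone with vertex $v$ therefore contracts the relative chain complex of the step. This is a contradiction, so no such $v$ exists.
\end{proof}

In general position the change at each radius can be computed exactly.

\begin{lem}\label{lem:jump}
Suppose that $\sigma$ is the only $A$-irreducible subset of $P$ with radius $t$, and that it has $p+1$ points. For small $\eps>0$,
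\[
H_k\big(A\cap B_t(P),A\cap B_{t-\eps}(P)\big)\cong\tilde H_{k-p-1}\big(Z_A(\sigma)\cap B_t(P\setminus\sigma)\big).
\]
\end{lem}

\begin{proof}
A face of radius $t$ contains a minimal face of that radius, which must be $\sigma$. For $\tau\subset P\setminus\sigma$, the face $\sigma\cup\tau$ has radius $t$ exactly when the balls $B_t(v)$, $v\in\tau$, have a common point in $Z_A(\sigma)$. The relative chain complex is therefore the augmented chain complex of the nerve of the sets $Z_A(\sigma)\cap B_t(v)$, shifted by $p+1$.
\end{proof}

\begin{cor}\label{cor:strict}
A strictly convex norm is $k$-regular for $1\le k\le d$.
\end{cor}

\begin{proof}
By strict convexity, each $Z(\sigma)$ is a point. Let $P$ be a generic perturbation of a fine net in a large round $(k-1)$-sphere. Then $B_1(P)$ contains the sphere and retracts onto it, so $\tilde H_{k-1}(B_1(P))\ne0$. For large $t$ the set $B_t(P)$ is contractible. Hence the group in Lemma \ref{lem:jump}, with $A=\R^d$, is nonzero for some $\sigma$. Since $Z(\sigma)$ is a point, this forces $p=k$. Finally, irreducibility is an open condition.
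\end{proof}

\section{Geometric ingredient: the holes}\label{sec:holes}

The event $\cH_{k,r}$ is increasing in $r$, and $V$ is continuous and decreasing. It therefore suffices to consider radii with
\begin{equation}\label{eq:range}
(\log n)^{-M}\le nV(r)\le(\log n)^M
\end{equation}
for an arbitrary fixed $M$. We assume this from now on, and all estimates are uniform in such $r$. Note that \eqref{eq:range} implies $\Lambda\asymp\log n$. Set
\[
\delta:=r/\Lambda,\qquad L:=\lfloor\Lambda^{1/4}\rfloor.
\]
Changing the radius of a ball from $r$ to $r\pm\ell\delta$, where $\ell=o(\Lambda)$, changes its expected number of points by an amount of order $\ell$.

Divide $\T^d$ into equal cubes of volume $\asymp\delta^d$, each lying within $\delta/2$ of its center. We call the centers \emph{grid points}. A point $x$ is \emph{exposed} if $g(x)>r-\delta$, and we let $\pi_x$ be the probability of this event. Since $\pi_x\asymp e^{-n\mu(B_r(y))}$ for all $y$ in the cube of $x$, summing over the grid gives
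\begin{equation}\label{eq:sum}
\sum_x\pi_x\asymp\delta^{-d}V(r)\asymp\Psi_{d-1}.
\end{equation}

\subsection{The size of a hole}

Cover $\partial K$ by finitely many nonempty relatively open sets $S_j$ of diameter at most $1/2$. The \emph{level} $\ell(x)$ of $x\in\T^d$ is the least integer $\ell\in[1,L]$ such that each of the sets
\[
\{x+tu:u\in S_j,\ r<t\le r+\ell\delta\}
\]
contains a point of $\cP_n$. If there is no such integer, we set $\ell(x)=\infty$. The level is independent of $\cP_n\cap B_r(x)$, and
\begin{equation}\label{eq:tail}
\prob{\ell(x)\ge\ell}\le Ce^{-c\ell},\qquad\ell\le L+1.
\end{equation}
Similarly, given any configuration in $B_{r+\ell_1\delta}(x)$, the conditional probability is at most $Ce^{-c(\ell-\ell_1)}$.

\begin{lem}\label{lem:cone}
If $\ell(x)\le\ell\le L$ and $h=\ell\delta$, then
\begin{equation}\label{eq:cone}
g(y)\le r+h-\tfrac12\|y-x\|\qquad\text{for all }y\in B_r(x).
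\end{equation}
\end{lem}

\begin{proof}
Write $y=x+su'$ with $u'\in S_j$ and $s\le r$. Take $v=x+tu\in\cP_n$ with $u\in S_j$ and $r<t\le r+h$. Then $\|y-v\|\le s\|u'-u\|+(t-s)\le r+h-s/2$.
\end{proof}

A \emph{hole} is a nonempty set $O\subset\T^d\setminus U_r$ of diameter at most $r/100$, such that every other uncovered point is at distance more than $r/2$ from $O$. A hole need not be connected. Its \emph{anchor} is the lexicographically least point of its closure. Its \emph{base} is the grid point $x$ whose cube contains the anchor, and its \emph{ball} is $B=B_{r/5}(x)$. The base is exposed, $B\setminus U_r=O$, and distinct holes have disjoint balls.

In the situation of Lemma \ref{lem:cone}, the set $O(x):=B_r(x)\setminus U_r$ lies in the interior of $B_{2h}(x)$. It is therefore empty or a hole. By \eqref{eq:sum} and \eqref{eq:tail},
\begin{equation}\label{eq:inf}
\E\#\{\text{exposed grid points of infinite level}\}\le C\Psi_{d-1}e^{-cL}\to0.
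\end{equation}
Let $\cE$ be the event that there is no such point. On $\cE$, every uncovered point lies in a hole.

\subsection{From holes to homology}

For a hole $O$ and $s\ge r$, set $O_s:=O\setminus U_s$. If $B$ is the ball of $O$, then $B\cap U_s$ is a deformation retract of $\R^d\setminus O_s$. We call $O$ a \emph{$k$-obstruction} if $\tilde H_k(\R^d\setminus O_s)\ne0$ for some $s\ge r$. Let $N_k$ be the number of $k$-obstructions.

We have $N_0=0$. Indeed, each point of $B\cap U_s$ is joined by a segment in $U_s$ to a point of $\cP_n$. This segment crosses the connected set $\partial B\subset U_s$.

\begin{lem}\label{lem:reduce}
Let $1\le k\le d-2$. On $\cE$, the event $\cH_{k,r}$ holds if and only if $N_k=0$.
\end{lem}

\begin{proof}
Let $B^1,B^2,\dots$ be the balls of the holes. For $s\ge r$, the set $U_s$ contains the complement of these disjoint balls. As in \cite{Bob}, it follows that $H_j(U_s)\to H_j(\T^d)$ is onto for $j\le d-1$. By the exact sequence of the pair and excision, its kernel in degree $k$ is
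\[
H_{k+1}(\T^d,U_s)\cong\bigoplus_iH_{k+1}(B^i,B^i\cap U_s)\cong\bigoplus_iH_k(B^i\cap U_s).\qedhere
\]
\end{proof}

The points of $\cP_n$ in $B_{2r}(x)$ determine whether there is a hole with base $x$. They also determine $g$ on that hole, and hence whether it is a $k$-obstruction.

\begin{lem}\label{lem:poisson}
Let $N'$ count the holes having some property which is determined by the points within $2r$ of the base. Then the total variation distance between $N'$ and a Poisson variable with mean $\E N'$ tends to zero.
\end{lem}

\begin{proof}
Let $I_x$ indicate that such a hole has base $x$. Apply Theorem \ref{thm:agg}, taking $\Gamma_x$ to be the $O(\Lambda^d)$ grid points within $4r$ of $x$. We have $\E I_x\,\E I_y\le\pi_xe^{-c\Lambda}$. If $x\ne y$ are both bases, then $\|x-y\|>r/3$, so $|B_{r-\delta}(y)\setminus B_{r-\delta}(x)|\ge cr^d$. Thus $\E I_xI_y\le\pi_xe^{-c\Lambda}$ as well. The total error is at most $C\Psi_{d-1}\Lambda^de^{-c\Lambda}\to0$.
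\end{proof}

Combining the last two lemmas, for $1\le k\le d-2$ we obtain
\begin{equation}\label{eq:key}
\prob{\cH_{k,r}}=e^{-\E N_k}+o(1).
\end{equation}
It remains to estimate $\E N_k$.

\subsection{Counting configurations near a hole}

The event that $x$ is exposed and $\ell(x)\ge\ell$ is preserved by deleting points. For fixed $m$ and $W\subset(\T^d)^m$, the Mecke formula \eqref{eq:mecke} therefore gives
\begin{equation}\label{eq:witness}
\prob{x\text{ is exposed},\ \ell(x)\ge\ell,\ \cP_n\text{ contains a tuple in }W}\le C\pi_xe^{-c\ell}n^m|W|.
\end{equation}
We will apply this to families of tuples that are invariant under translations and dilations, and are equipped with a center $z$ and a radius $\rho$. Such \emph{centered families}, and their finite shape measures $\nu$, are defined in Appendix \ref{sec:bp}.

\begin{lem}\label{lem:count}
Let $(\Omega,z,\rho)$ be a centered family of $(k+1)$-tuples, let $\ell\le L$, and let $0<a,b\le\Lambda$. Count the exposed grid points $x$ of level $\ell$ for which $\cP_n$ contains some $\omega\in\Omega$ with $\|z(\omega)-x\|\le a\delta$ and $|\rho(\omega)-r|\le b\delta$. Their expected number is at most $Ce^{-c\ell}a^db\,\nu(\Omega)\Psi_{k-1}$.
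\end{lem}

\begin{proof}
By Lemma \ref{lem:bp}, the set $W$ of these tuples satisfies
\[
n^{k+1}|W|\le C\nu(\Omega)\,n^{k+1}(a\delta)^dr^{dk-1}b\delta\le C\nu(\Omega)\,a^db\,\Lambda^{k-d}.
\]
Now use \eqref{eq:witness} and \eqref{eq:sum}.
\end{proof}

For lower bounds we prescribe the configuration near $x$.

\begin{lem}\label{lem:plant}
Fix $m\ge0$ and $C_0>0$, and let $\ell_0>C_0$ be a large constant. Let $A_1,\dots,A_m\subset B_{r+C_0\delta}(0)$. Call a grid point $x$ \emph{planted} if $\ell(x)\le\ell_0$ and $\cP_n\cap B_{r+C_0\delta}(x)$ consists of $m$ points $v_i\in x+A_i$. If $O(x)\ne\emptyset$ for every planted $x$, then the expected number of holes of the form $O(x)$ with $x$ planted is at least $c\Psi_{d-1}\prod_i(n|A_i|)$.
\end{lem}

\begin{proof}
The configuration in the ball has probability at least $c\pi_x\prod_i(n|A_i|)$. Given this configuration, $\ell(x)\le\ell_0$ with probability at least $1/2$. Since $O(x)\subset B_{2\ell_0\delta}(x)$, each hole arises from boundedly many planted points.
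\end{proof}

\section{Phase transitions for homological connectivity}\label{sec:pt}

\subsection{The upper bound for every norm}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Consider a $k$-obstruction with base $x$ and ball $B$. Suppose that $\ell(x)=\ell\le L$, and set $h=\ell\delta$. Choose $s\ge r$ with $H_k(B\cap U_s)\ne0$. By \eqref{eq:cone}, we have $s<r+h$. Since $x$ is exposed, $g>r-3h$ on $B_{2h}(x)$. Hence
\[
B\cap U_{r-3h}\subset B\setminus B_{2h}(x)\subset B\cap U_s.
\]
The middle set is homotopy equivalent to $\Sp^{d-1}$, so the composite inclusion is zero on $H_k$. It follows that
\begin{equation}\label{eq:young}
H_k(B\cap U_s,B\cap U_{r-3h})\ne0.
\end{equation}
Lemma \ref{lem:morse} gives a set $\omega$ of $k+1$ points with $g(z_B(\omega))=\rho_B(\omega)\in(r-3h,s]$. By \eqref{eq:cone} and Lemma \ref{lem:basic}(iii),
\begin{equation}\label{eq:near}
\|z(\omega)-x\|\le8h,\qquad|\rho(\omega)-r|\le3h.
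\end{equation}
Let $N_{k,\ell}$ count the $k$-obstructions whose base has level $\ell$. Lemma \ref{lem:count} and \eqref{eq:inf} now yield
\begin{equation}\label{eq:upper}
\E N_{k,\ell}\le C\ell^{d+1}e^{-c\ell}\Psi_{k-1},\qquad\E N_k\le C\Psi_{k-1}+o(1).
\end{equation}
The claim follows from \eqref{eq:key}.
\end{proof}

\subsection{Regular norms}

We need a way to recognize obstructions. Almost surely, Lemma \ref{lem:basic}(ii) holds for all the balls $B_{r/5}(x)$ around grid points, and we assume this below.

\begin{lem}\label{lem:recognize}
Let $O$ be a hole with ball $B$. Let $\sigma\subset\cP_n$ be an irreducible set of $p+1$ points with radius $t>r$, such that $Z(\sigma)$ meets $O$. If
\[
\tilde H_{k-p-1}\big(B\cap Z(\sigma)\cap B_t(\cP_n\setminus\sigma)\big)\ne0,
\]
then $O$ is a $k$-obstruction or a $(k-1)$-obstruction.
\end{lem}

\begin{proof}
By Lemmas \ref{lem:basic}(iii) and \ref{lem:jump}, $H_k(B\cap U_t,B\cap U_{t-\eps})\ne0$ for small $\eps$. So $H_k(B\cap U_t)\ne0$ or $\tilde H_{k-1}(B\cap U_{t-\eps})\ne0$.
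\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Choose $p$ and $q=k-p$ such that the family $\Omega$ of irreducible $(p+1)$-tuples with $\dim Z=q$ has $\nu(\Omega)>0$. For $\sigma\in\Omega$, let
\[
Z^\kappa(\sigma):=\{y\in Z(\sigma):B_{\kappa\rho(\sigma)}(y)\cap\aff Z(\sigma)\subset Z(\sigma)\}.
\]
Fix $\kappa>0$ such that $\int\vol_q(Z^\kappa(\theta))\,\nu(d\theta)>0$. Here $\vol_q$ is $q$-dimensional volume, and $\vol_0$ is counting measure.

Let $\sigma\subset\cP_n$ belong to $\Omega$, with $\rho(\sigma)\in(r,r+\delta]$. Call $y\in Z^\kappa(\sigma)$ \emph{good for $\sigma$} if
\[
\cP_n\cap B_{r+3\delta}(y)=\sigma,\qquad\ell(y)\le\ell_0,\qquad\#\big(\cP_n\cap B_{r+3\ell_0\delta}(y)\big)\le M_0.
\]
For large constants $\ell_0$ and $M_0$, the last two conditions have probability at least $1/2$ given the first. Let $S$ be the sum over $\sigma$ of the $q$-volume of its good points. Apply \eqref{eq:mecke} and Lemma \ref{lem:bp}, integrating first over translations of $\sigma$. This gives
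\[
\E S\ge c\,n^{p+1}r^{dp-1}\delta\,r^qV(r)\ge c\,\delta^q\Psi_{k-1}.
\]
A good point $y$ has $g(y)=\rho(\sigma)>r$, so it lies in a hole $O\subset B_{2\ell_0\delta}(y)$. Every set $\sigma'$ with a good point in $O$ is contained in $B_{r+3\ell_0\delta}(y)$. Thus $O$ contributes at most $C\delta^q$ to $S$. The expected number of holes containing a good point is therefore at least $c\Psi_{k-1}$.

Each such hole satisfies the hypothesis of Lemma \ref{lem:recognize}, with $t=\rho(\sigma)$. If $q=0$, the set appearing there is empty. If $q\ge1$, it omits $y$ but contains the $(q-1)$-sphere of radius $3\ell_0\delta$ around $y$ in $\aff Z(\sigma)$. Indeed, on that sphere $g\le r$, while the distance to $\sigma$ is $t$. Consequently,
\begin{equation}\label{eq:lower}
\E N_k+\E N_{k-1}\ge c\Psi_{k-1}.
\end{equation}
By \eqref{eq:upper} and $N_0=0$, we have $\E N_{k-1}\le C\Psi_{k-1}/\log n+o(1)$. So $\E N_k\to\infty$, and \eqref{eq:key} applies.
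\end{proof}

\subsection{Norms that are not regular}

Here we use the age bound a second time, inside the set of centers of an irreducible face.

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
By \eqref{eq:upper}, it suffices to show that $\E N_{k,\ell}\to0$ for each fixed $\ell$. We keep the notation of part (a).

\smallskip\noindent\underline{Locating the birth.}
By \eqref{eq:young}, the group in Lemma \ref{lem:jump} is nonzero for some $B$-irreducible set $\sigma$ with radius $t\in(r-3h,r+h)$. Let $\sigma$ have $p+1$ points, and set $q=k-p\ge0$, $Y=Z_B(\sigma)$ and $P'=\cP_n\setminus\sigma$. Then
\begin{equation}\label{eq:link}
\tilde H_{q-1}(Y\cap B_t(P'))\ne0.
\end{equation}
As $Y$ is convex, there is a point $y_0\in Y\setminus B_t(P')$. Every such point has $g=t$ by Lemma \ref{lem:basic}(i). Thus \eqref{eq:cone} gives
\begin{equation}\label{eq:uncov}
Y\setminus B_t(P')\subset B_{8h}(x)\subset B^*:=B_{16h}(y_0).
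\end{equation}
By Lemma \ref{lem:basic}(iii), $\sigma$ is irreducible, $\rho(\sigma)=t$ and $Y=Z(\sigma)\cap B$. In particular, $p\ge1$.

Let $m=\dim Y=\dim Z(\sigma)$. A finite union of compact convex sets in $\R^m$ has no reduced homology in degrees $m$ and higher, so $m\ge q$. Since the norm is not $k$-regular, almost surely $m>q$. Let $E$ be the linear space parallel to $\aff Z(\sigma)$. Let $\kappa(\sigma)>0$ be the largest number such that $Z(\sigma)$ contains a translate of $\kappa(\sigma)\rho(\sigma)(K\cap E)$. We fix $\kappa>0$ and consider two cases.

\smallskip\noindent\underline{The case $\kappa(\sigma)<\kappa$.}
Applying Lemma \ref{lem:morse} to the interval $(t-\eps,t]$ gives a set $\omega\supset\sigma$ of $k+1$ points satisfying \eqref{eq:near}. It belongs to the family $\Omega_\kappa$ of tuples having a subset $\sigma$ with $\dim Z(\sigma)\ge1$ and $\kappa(\sigma)<\kappa$. By Lemma \ref{lem:count}, this case contributes at most $C\nu(\Omega_\kappa)\Psi_{k-1}$ to $\E N_{k,\ell}$. As $\kappa\downarrow0$ we have $\Omega_\kappa\downarrow\emptyset$, so $\nu(\Omega_\kappa)\to0$.

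\smallskip\noindent\underline{The case $\kappa(\sigma)\ge\kappa$.}
Shrink the inscribed ball of $Z(\sigma)$ towards $y_0$. Since $\diam Z(\sigma)\le2t$, for large $n$ we find $w$ with
\[
w+70h(K\cap E)\subset Y,\qquad\|w-y_0\|\le R:=140h/\kappa.
\]
Thus $Y\not\subset B^*$, and \eqref{eq:link} and \eqref{eq:uncov} force $q\ge1$. Set $t'=t-R-32h$. We claim that the inclusion
\begin{equation}\label{eq:incl}
Y\cap B_{t'}(P')\subset Y\setminus B^*
\end{equation}
is zero on $\tilde H_{q-1}$. A point $y$ on the left has $\|y-y_0\|>R+32h$, so the segment from $y$ to $(y+w)/2$ avoids $B^*$. If the convex set $Y'=(Y+w)/2$ misses $B^*$, this shows that \eqref{eq:incl} is null-homotopic. Otherwise, $Y'+35h(K\cap E)\subset Y$ implies $y_0+19h(K\cap E)\subset Y$. Then $Y\setminus B^*\simeq\Sp^{m-1}$, and the claim follows from $m>q$.

Since $Y\setminus B^*\subset B_t(P')$, the claim and \eqref{eq:link} give $H_{q-1}(Y\cap B_t(P'),Y\cap B_{t'}(P'))\ne0$. By Lemma \ref{lem:morse}, there is a set $\tau\subset P'$ of $q$ points with $\rho_Y(\tau)\in(t',t]$ and $g(z_Y(\tau))>t'$. By \eqref{eq:cone}, the point $z_Y(\tau)$ is within $Ch/\kappa$ of $x$. Lemma \ref{lem:basic}(iii) then allows us to replace $Y$ by $Z(\sigma)$.

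Give the $(k+1)$-tuple $(\sigma,\tau)$ the center $z_{Z(\sigma)}(\tau)$ and the radius $\rho(\sigma)$. For every $\eps>0$ and large $n$, it belongs to the centered family
\[
\Omega^\eps:=\{(\sigma,\tau):(1-\eps)\rho(\sigma)\le\rho_{Z(\sigma)}(\tau)\le\rho(\sigma)\}.
\]
For fixed $\sigma$, the function $\tau\mapsto\rho_{Z(\sigma)}(\tau)$ is convex with minimum zero, so its level set at $\rho(\sigma)>0$ is null. Hence $\nu(\Omega^\eps)\to0$ as $\eps\to0$. By Lemma \ref{lem:count}, this case contributes $o(1)$.

Letting $n\to\infty$ and then $\kappa\to0$ proves (c). The last assertion of Theorem \ref{thm:main} is Corollary \ref{cor:strict}.
\end{proof}

\subsection{The top degrees}

\begin{proof}[Proof of Proposition \ref{prop:top}]
Let $N$ be the number of holes. By \eqref{eq:sum}, and Lemma \ref{lem:plant} with $m=0$, we have $\E N\asymp\Psi_{d-1}$. Suppose that $\cE$ holds. If $N=0$, the torus is covered and both events occur. If $N\ge2$, then $H_d(U_r)=0$, and $H_d(\T^d,U_r)$ has rank at least two by excision. Since $H_d(\T^d)$ has rank one, the map in degree $d-1$ has a kernel, so both events fail. Now apply Lemma \ref{lem:poisson}.
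\end{proof}

\section{Earlier phase transitions}\label{sec:early}

We will twice use a small cap of $K$. Let $u_0\in K$ have maximal Euclidean length, and set
\[
W_\eta:=\{y\in K:\langle y,u_0\rangle\ge\langle u_0,u_0\rangle-\eta\}.
\]
Every $y\in W_\eta$ satisfies $\langle y-u_0,y-u_0\rangle\le2\eta$. Hence, for small $\eta$,
\begin{equation}\label{eq:cap}
\diam W_\eta\le C\sqrt\eta,\qquad W_\eta\supset K\cap B_{c\eta}(u_0).
\end{equation}

\subsection{Degree one}

\begin{proof}[Proof of Theorem \ref{thm:one}]
A pair $\sigma=\{y-\rho u,y+\rho u\}$ with $u\in\partial K$ is irreducible with radius $\rho$, and $Z(\sigma)=y+\rho((K+u)\cap(K-u))$. Thus $\diam Z(\sigma)=\rho\,\delta_K(u)$. The pairs with $\diam Z\le t\rho$ therefore have shape measure $2^d\varphi(t)$.

The derivation of \eqref{eq:link} and \eqref{eq:uncov} is valid for every norm. For $k=1$ it forces $p=1$ and $q=0$. So $Y\cap B_t(P')=\emptyset$, and $Z(\sigma)\subset B_{8h}(x)$. By Lemma \ref{lem:count},
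\[
\E N_1\le C\Psi_0\sum_{\ell\le L}\ell^{d+1}e^{-c\ell}\varphi(32\ell/\Lambda)+o(1).
\]
For the lower bound, repeat the proof of \eqref{eq:lower} with $q=0$. Take $\Omega$ to be the pairs with $\diam Z\le\rho/\Lambda$, and use the single point $z(\sigma)$ in place of $Z^\kappa(\sigma)$. If this point is good, then the other balls of radius $\rho(\sigma)$ miss $Z(\sigma)$, so Lemma \ref{lem:recognize} applies. We obtain $\E N_1\ge c\Psi_0\varphi(1/\Lambda)$. In view of \eqref{eq:key}, it remains to estimate $\varphi$.

For any norm, if $u\in W_\eta$ and $u\pm y\in K$, then $u\pm y\in W_{2\eta}$. Taking $\eta=ct^2$ in \eqref{eq:cap} gives $\varphi(t)\ge ct^{2(d-1)}$.

For a polytope, let $s$ be the distance from $u$ to the nearest vertex. Then $\delta_K(u)\le Cs$, since the tangent cone at a vertex is pointed. Conversely, write $u$ as a convex combination of vertices. Two of the coefficients are at least $cs$, and shifting weight between them shows that $\delta_K(u)\ge cs$. Hence $\varphi(t)\asymp t^{d-1}$.

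For the trace norm, we may assume by orthogonal invariance that $u$ is diagonal, with entries $s_1\ge\dots\ge s_m\ge0$ of sum one. A matrix in $K$ has trace at most one, and in case of equality it is symmetric positive semidefinite. So $u\pm y\in K$ exactly when $\tr y=0$ and $u\pm y\succeq0$. These conditions give $|y_{ii}|\le s_i$, $|y_{11}|\le ms_2$ and $|y_{ij}|\le2\sqrt{s_is_j}$. They also allow $y_{12}=y_{21}=\sqrt{s_1s_2}$ with all other entries zero. Therefore $\delta_K(u)\asymp\sqrt{s_2}$. Finally, $s_2$ is comparable to the distance from $u$ to the rank one matrices, which form a smooth cone of codimension $(m-1)^2$. Hence $\varphi(t)\asymp t^{2(m-1)^2}$.
\end{proof}

\subsection{Polyhedral norms}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Write $K=\{y:\langle\xi,y\rangle\le1\text{ for all }\xi\in\Xi\}$, with one $\xi$ for each facet. As $K=-K$, the closed exterior of a ball is a union of translates of cones $T_G$ of weight zero.

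Take a face $G$ of dimension $k-1$. Let $X_0$ be the closed exterior of $K$, and let $X=X_0\cup T_G\cup T_{-G}$. The set $\Sigma=(T_G\cup T_{-G})\cap\partial K$ is a union of two contractible sets meeting in a $(k-2)$-sphere, which is empty for $k=1$. Thus $H_k(X,X_0)\cong\tilde H_{k-1}(\Sigma)\ne0$. Since $X_0\simeq\Sp^{d-1}$, we get $H_k(X)\ne0$, and so $e_k\le2(d-k)$.

We now show that $\E N_k\asymp\Psi_{d-1-e_k}$, up to an additive $o(1)$. This gives the exponent, and then \eqref{eq:upper} gives $e_k\ge d-k$.

\smallskip\noindent\underline{The upper bound.}
Let $O$ be a $k$-obstruction with base $x$ of level $\ell\le L$, and set $h=\ell\delta$. Choose $s\in[r,r+h)$ with $H_k(\R^d\setminus O_s)\ne0$. If $v\in\cP_n$ and $B_s(v)$ meets $B_{2h}(x)$, then $r-\delta<\|x-v\|\le r+3h$. For such $v$, let $G(v)$ be the intersection of the facets with $\langle\xi,x-v\rangle\ge r-2h$.

Write $(x-v)/\|x-v\|$ as a convex combination of vertices of $K$. Each vertex outside $G(v)$ misses one of these facets, so its coefficient is $O(h/r)$. Thus $G(v)\ne\emptyset$, and $x-v$ is within $Ch$ of $rG(v)$. If $G$ has weight $j$, it follows that
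\begin{equation}\label{eq:weight}
n\,|\{v:G(v)=G\}|\le Cnr^{\dim G}h^{d-\dim G}\le C\ell^d\Lambda^{-j}.
\end{equation}
The remaining facet inequalities of $B_s(v)$ hold throughout $B_{2h}(x)$. So in this ball, $B_s(v)$ agrees with a translate of $T_{G(v)}$. The set $\R^d\setminus O_s$ is the union of these cones and the closed exterior of $B_{2h}(x)$. By the definition of $e_k$, some set of at most $e_k$ of the points $v$ has total weight at least $e_k$. Now \eqref{eq:witness} and \eqref{eq:weight} give $\E N_{k,\ell}\le C\ell^{de_k}e^{-c\ell}\Psi_{d-1-e_k}$, which we sum over $\ell$.

\smallskip\noindent\underline{The lower bound.}
Let $X=\bigcup_i(b_i+T_{G_i})$ attain $e_k$. Polyhedra with empty intersection still have empty intersection after a small enlargement. So, for small $\eps>0$, adding $\eps K$ to each cone does not change the nerve. By Lemma \ref{lem:nerve}, every set $X'$ with $X\subset X'\subset X+\eps K$ has $H_k(X')\ne0$.

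Let $G_i'$ be a smaller homothetic copy of $G_i$ in its relative interior, and set
\[
A_i:=-rG_i'+\delta b_i-\delta(T_{G_i}\cap\eps K).
\]
Then $\prod_i(n|A_i|)\asymp\Lambda^{-e_k}$. Apply Lemma \ref{lem:plant}, with $C_0$ so large that also $\R^d\setminus X\subset C_0K$. Let $x$ be planted. For large $n$, each ball $B_r(v_i)$ agrees in $B_{2\ell_0\delta}(x)$ with $x+\delta(b_i-t_i+T_{G_i})$, for some $t_i\in T_{G_i}\cap\eps K$. The other balls miss $B_{C_0\delta}(x)$. Hence $\R^d\setminus O(x)=x+\delta X'$ with $X'$ as above, and $O(x)$ is a $k$-obstruction.
\end{proof}

\subsection{A lower bound for every norm}

For Theorem \ref{thm:gumbel} we need to know that the transition always falls in the range \eqref{eq:range}. We construct a $k$-sphere that is covered and links an uncovered sphere.

\begin{lem}\label{lem:universal}
For $1\le k\le d-2$ there is $\beta=\beta(d,k)$ such that $\E N_k\ge c\Psi_{-\beta}$ for every norm.
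\end{lem}

\begin{proof}
Set $\eta=\Lambda^{-2}$. By John's theorem there are a point $w$ and an ellipsoid $J$ centered at the origin with $w+J\subset W_\eta\subset w+dJ$. By \eqref{eq:cap}, $\diam J\le C/\Lambda$ and $|J|\ge c\Lambda^{-2d}$. Let $\Pi=u_0^\perp$.

For $a\in\Pi$ and $b\in\frac12J$, both translates $K\pm w+a+b$ contain $a+\frac12J$, and both meet $\Pi$ only inside $a+(d+1)J$. By symmetry it suffices to check the minus sign. The first claim follows from $J\subset K-w$. For the second, let $y\in K$ with $y-w+a+b\in\Pi$. Then $\langle y,u_0\rangle=\langle w-b,u_0\rangle$ and $w-b\in W_\eta$. So $y\in W_\eta\subset w+dJ$.

In the Euclidean structure with unit ball $J$, take a $(k-1)$-sphere $S\subset\Pi$ of radius $R=3(d+1)$ about the origin. Let $a_1,\dots,a_m$ be a $\frac12$-net of $S$, where $m$ depends only on $d$ and $k$. Let $S'$ be the $(d-k-1)$-sphere of radius $R/2$ about $a_1$ in the normal space to $S$ within $\Pi$. Every point of $S'$ is at distance $R/2>d+1$ from $S$.

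Apply Lemma \ref{lem:plant} to the $2m$ sets $r(\pm w+a_i+\frac12J)$, with $C_0$ large. Take a planted point as the origin. The sphere $rS'$ lies in $B_{C_0\delta}(0)$ and is uncovered, so it lies in the hole $O(0)$. Let $\Gamma$ be the $k$-sphere formed by the segments from $S$ to $w$ and to $-w$. For large $n$, each translate $K\pm w+a_i+b$ contains $\pm w$, so $r\Gamma\subset U_r$ by convexity. Since $w\notin\Pi$, the sphere $\Gamma$ crosses the disc bounded by $S'$ exactly once, at $a_1$. Their linking number is $\pm1$, so $r\Gamma$ does not bound in $\R^d\setminus O(0)$. Thus $\E N_k\ge c\Psi_{d-1}\Lambda^{2m(1-2d)}$.
\end{proof}

\section{Limiting probabilities in the critical window}\label{sec:window}

In this section $f$ is continuous, so $n\mu(B_r(x))=\Lambda(f(x)+o(1))$ uniformly in $x$. It follows that $V(r)=e^{-\Lambda(f_0+o(1))}$. Under \eqref{eq:range} we therefore have, for every $\eps>0$ and large $n$,
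\begin{equation}\label{eq:conc}
f_0\Lambda\approx\log n,\qquad\int_{\{f>f_0+\eps\}}e^{-n\mu(B_r(x))}dx\le e^{-\eps\Lambda/2}V(r).
\end{equation}

\subsection{The Gumbel law}

We do not know $\E N_k$ in general, but we can find how it changes with the radius. The reason is that a hole is determined by far fewer than $\Lambda$ points.

\begin{proof}[Proof of Theorem \ref{thm:gumbel}]
Write $\Phi(r)=\E N_k$. Define $t$ by $t^df_0\Lambda=f_0\Lambda+\lambda$, so that $t=1+O(1/\Lambda)$. We claim that, uniformly for bounded $\lambda$,
\begin{equation}\label{eq:shift}
\Phi(tr)=(e^{-\lambda}+o(1))\,\Phi(r)+o(1).
\end{equation}
For $x\in\T^d$, let $E_x$ be the event that some $k$-obstruction at radius $r$ has its anchor in $B_{\delta/2}(x)$. Let $\cP^x$ be the preimage of $\cP_n$, near $x$, under the dilation $y\mapsto x+t(y-x)$. Then
\[
\Phi(r)=\frac1{|B_{\delta/2}(0)|}\int\prob{\cP_n\in E_x}dx,\qquad
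\Phi(tr)=\frac{t^{-d}}{|B_{\delta/2}(0)|}\int\prob{\cP^x\in E_x}dx.
\]
Set $\Delta=B_{r+3L\delta}(x)$. Let $E_x'$ be the part of $E_x$ on which $\ell(x)\le L$ and $\Delta$ contains at most $\Lambda^{1/2}$ points. By \eqref{eq:cone}, the event $E_x'$ depends only on the points in $\Delta$. On $E_x$ the point $x$ is exposed, and given that it is exposed, the number of points in $\Delta$ is Poisson with mean $O(L)$. So for both processes, $E_x\setminus E_x'$ has probability at most $C\pi_xe^{-cL}$. Its contribution to $\Phi$ is $o(1)$.

On $\Delta$, the likelihood ratio of $\cP^x$ with respect to $\cP_n$ is
\[
\exp\Big(n\mu(\Delta)-n\mu\big(B_{t(r+3L\delta)}(x)\big)\Big)\prod_v\frac{t^df(x+t(v-x))}{f(v)},
\]
where $v$ runs over the points in $\Delta$. Since $f$ is H\"older continuous, each factor in the product is $1+O(1/\Lambda)$. On $E_x'$ the product is therefore $1+o(1)$, and the whole ratio is $e^{-\lambda f(x)/f_0}+o(1)$. By \eqref{eq:conc}, the points with $f(x)>f_0+\eps$ contribute $o(1)$ to $\Phi(r)$ and to $\Phi(tr)$. This proves \eqref{eq:shift}.

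By Lemma \ref{lem:universal}, $\Phi\to\infty$ at the radius where $\Psi_{-\beta}=\log n$. By \eqref{eq:upper}, $\Phi\to0$ at the radius where $\Psi_{k-1}=1/\log n$. Let $r_n$ be the supremum of the radii between these two for which $\Phi\ge1$. There are radii arbitrarily close to $r_n$ with $\Phi\ge1$, and others with $\Phi<1$. So \eqref{eq:shift} gives $\Phi(r_n)\to1$. Take $a_n=f_0n|K|r_n^d$. The limit follows from \eqref{eq:shift} and \eqref{eq:key}. The estimates for $a_n$ hold because $r_n$ satisfies \eqref{eq:range}.
\end{proof}

\subsection{Smooth strictly convex norms}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Write $\nabla(y)$ for the gradient of the norm at $y\ne0$. A \emph{critical $k$-face} is an irreducible set $\sigma$ of $k+1$ points with $\cP_n\cap B_{\rho(\sigma)}(z(\sigma))=\sigma$. Let $F_{k,r}$ count those with radius in $(r,2r]$. Let $N^*$ count the holes that contain the center of a critical $k$-face. We compute $\E F_{k,r}$, show that $N_k=N^*$ with high probability, and show that $\E N^*=\E F_{k,r}+o(1)$. The theorem then follows from Lemma \ref{lem:reduce}, and Lemma \ref{lem:poisson} applied to $N^*$.

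\smallskip\noindent\underline{Part I: the number of critical faces.}
Let $\nu$ be the shape measure of the irreducible $(k+1)$-tuples. By \eqref{eq:mecke} and Lemma \ref{lem:bp},
\[
\E F_{k,r}=\frac{dk\,n^{k+1}}{(k+1)!}\int\nu(d\theta)\int_{\T^d}dz\int_r^{2r}\rho^{dk-1}e^{-n\mu(B_\rho(z))}\prod_{i=0}^kf(z+\rho\theta_i)\,d\rho.
\]
Substitute $n|K|\rho^d=\Lambda+u$. Then $n\mu(B_\rho(z))=n\mu(B_r(z))+u(f(z)+o(1))$. Integrating over $u$ and using \eqref{eq:conc}, we get
\[
\E F_{k,r}\approx D_kn\Lambda^{k-1}\int f(z)^ke^{-n\mu(B_r(z))}dz\approx D_kf_0\Psi_{k-1}\to D_kf_0\psi.
\]
The faces with $\rho>r+\ell_1\delta$ contribute at most $Ce^{-c\ell_1}$.

\smallskip\noindent\underline{Part II: obstructions and critical faces.}
By Lemma \ref{lem:recognize}, a hole counted by $N^*$ is a $k$-obstruction or a $(k-1)$-obstruction. Also, $\E N_{k-1}\to0$.

For the converse, by \eqref{eq:upper} it suffices to treat $k$-obstructions whose base $x$ has a fixed level $\ell$. Set $h=\ell\delta$ and $B'=B_{9h}(x)$, and define the concave function
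\[
\alpha(y):=\min_{v\in\cP_n\cap B_{2r}(x)}\big(\|x-v\|+\langle\nabla(x-v),y-x\rangle\big).
\]
The gradient is uniformly continuous on $\partial K$, and every $v$ satisfies $\|x-v\|>r/2$. Hence $\alpha\le g\le\alpha+\eta$ on $B'$, for a deterministic $\eta=o(\delta)$. Therefore
\[
B'\cap U_{r-\eta}\subset B'\cap\{\alpha\le r-\eta\}\subset B'\cap U_r.
\]
The middle set is $B'$ with an open convex set removed, and by \eqref{eq:cone} the removed set lies in $B_{8h}(x)$. So the middle set is $B'$ or is homotopy equivalent to $\Sp^{d-1}$.

We can now repeat the proof of Theorem \ref{thm:main}(a), with $B'$ and $r-\eta$ in place of $B$ and $r-3h$. It gives $\omega$ satisfying \eqref{eq:near} and $g(z(\omega))=\rho(\omega)>r-\eta$. By Lemma \ref{lem:count} with $b=\eta/\delta$, with high probability we never have $\rho(\omega)\le r$. Thus $z(\omega)$ lies in the hole. Let $\sigma\subset\omega$ be irreducible with the same radius. By strict convexity it has the same center, and all of $\omega$ lies on its enclosing sphere. Almost surely that sphere contains no point of $\cP_n\setminus\sigma$. So $\omega=\sigma$ is a critical $k$-face.

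\smallskip\noindent\underline{Part III: one critical face per hole.}
The difference $F_{k,r}-N^*$ is nonnegative. It is at most the number of faces counted by $F_{k,r}$ whose center lies in no hole, or shares its hole with the center of another critical $k$-face.

We use two geometric facts. First, if $\sigma$ is irreducible with center $z$, then the gradients $\nabla(z-v)$, $v\in\sigma$, have the origin in their convex hull, and no proper subfamily does. So they are linearly dependent, while every proper subfamily is independent. (A relation on a proper subfamily could be added to the positive relation to cancel one of its coefficients.) Second, for $w\ne0$, the set $\{y:\langle\nabla(y),w\rangle=0\}$ meets each line parallel to $w$ at most once, by strict convexity. So the directions whose gradients lie in a given proper subspace have cone measure zero.

In the integral of Part I, fix $\sigma=z+\rho\theta$ with $\rho\le r+\ell_1\delta$. The remaining points form a Poisson process outside $B_\rho(z)$. Fix $\ell>\ell_1$ and set $h=\ell\delta$. With probability at least $1-Ce^{-c(\ell-\ell_1)}$ we have $\ell(z)\le\ell$, and then $z$ lies in a hole inside $B_{2h}(z)$. A second critical $k$-face $\sigma'$ centered in this hole consists of a proper subset of $\sigma$ and of new points $v$ with $r<\|z-v\|\le r+3h$. Its center is $o(r)$ away from $z$. By the first fact, the Gram determinant of the vectors $\nabla(z-v)$, $v\in\sigma'$, is at most a deterministic $\eps_n\to0$.

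The directions of the new points have intensity at most $C\ell$ times the cone measure. Since $k+1\le d$, the two facts show that the Gram determinant is nonzero for almost every choice of these directions. The expected number of such sets $\sigma'$ is therefore at most some $\chi_n(\theta)$ which is bounded, does not depend on $z$ or $\rho$, and tends to zero for each $\theta$. By dominated convergence,
\[
\limsup_{n\to\infty}\E(F_{k,r}-N^*)\le Ce^{-c\ell_1}+Ce^{-c(\ell-\ell_1)}.
\]
Take $\ell=2\ell_1\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:morse}]
Here $n\mu(B_r(x))=\Lambda f(x)+o(1)$, so Laplace's method gives
\[
V(r)\approx e^{-f_0\Lambda}(2\pi/\Lambda)^{d/2}\sum_i\big(\det\nabla^2f(x_i)\big)^{-1/2}.
\]
Use $f_0\Lambda\approx\log n$ and apply Theorem \ref{thm:explicit}.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that no norm reaches homological connectivity later than the Euclidean norm, up to a bounded shift in $\Lambda$, and we have identified the norms that reach it at the same time. The following questions are not settled here.
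\begin{itemize}
\item For $k\ge2$ and a norm that is neither $k$-regular nor polyhedral, we locate the window only up to $O(\logg n)$. Is there a formula like that of Theorem \ref{thm:one} in every degree?
\item What is the smallest possible exponent in degree $k$? For polytopes it is at least $2k-1-d$. The trace norm with $m\ge4$ shows that this bound fails for general norms, already when $k=1$.
\item Our estimates need two-sided bounds on the density, and Lemma \ref{lem:bp} uses the flatness of the torus. Densities with zeros and Finsler manifolds would require further arguments.
\end{itemize}

\appendix

\section{Palm theory and Poisson approximation}

The Mecke formula \cite[Theorem 4.4]{LP} states that for measurable $F\ge0$,
\begin{equation}\label{eq:mecke}
\E\sum_\omega F(\omega,\cP_n)=n^m\int\E F(\omega,\cP_n\cup\omega)\,\mu^m(d\omega),
\end{equation}
where the sum is over ordered $m$-tuples of distinct points of $\cP_n$.

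\begin{thm}[{\cite[Theorem 1]{AGG}}]\label{thm:agg}
Let $(I_x)$ be finitely many indicators. Suppose that for each $x$ there is a set $\Gamma_x\ni x$ such that $I_x$ is independent of $(I_y)_{y\notin\Gamma_x}$. Then the total variation distance between $\sum_xI_x$ and a Poisson variable with the same mean is at most
\[
2\sum_x\sum_{y\in\Gamma_x}\E I_x\,\E I_y+2\sum_x\sum_{y\in\Gamma_x\setminus\{x\}}\E I_xI_y.
\]
\end{thm}

\section{A Blaschke--Petkantschin-type formula}\label{sec:bp}

Let $m\ge1$. A \emph{centered family} is a measurable set $\Omega\subset(\R^d)^{m+1}$, invariant under translations and positive dilations, with measurable maps $z:\Omega\to\R^d$ and $\rho:\Omega\to(0,\infty)$ such that
\[
z(a+t\omega)=a+tz(\omega),\qquad\rho(a+t\omega)=t\rho(\omega),\qquad\omega\subset B_{\rho(\omega)}(z(\omega)).
\]
Unless stated otherwise, $z$ and $\rho$ are those of Section \ref{sec:prelim}. The \emph{shape} of $\omega$ is $\theta=(\omega-z)/\rho$. We identify sets of shapes with invariant subsets $\Omega'\subset\Omega$, and define
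\[
\nu(\Omega'):=\big|\{(v_1,\dots,v_m):\ \omega=(0,v_1,\dots,v_m)\in\Omega',\ \rho(\omega)\le1\}\big|\le|2K|^m.
\]

\begin{lem}\label{lem:bp}
In the coordinates $\omega=z+\rho\theta$, Lebesgue measure on $\Omega$ equals $(dm)\,\rho^{dm-1}\,dz\,d\rho\,\nu(d\theta)$.
\end{lem}

\begin{proof}
Write $\omega=v_0+(0,v_1,\dots,v_m)$. For fixed $v_1,\dots,v_m$, the map $v_0\mapsto z(\omega)$ is a translation. By scaling, the tuples in $\Omega'$ with $z\in A$ and $\rho\le t$ therefore have measure $|A|\,t^{dm}\nu(\Omega')$.
\end{proof}

\end{document}
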